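\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{\huge A Short Proof of Delay-Independence for Three Classes of
Multimessage Multicast Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A node has zero delay if what it sends in a time slot may depend on what it hears in that slot. Fong determined the capacity regions of three classes of multimessage multicast networks (MMNs) with such nodes and concluded that zero delay does not enlarge them. The classes are deterministic networks dominated by product distributions, networks of independent discrete memoryless channels (DMCs), and wireless erasure networks. His proof rests on noisy network coding, network equivalence and a cut-set theorem for zero-delay nodes. We prove all three capacity theorems, in both directions, from two short lemmas about a single likelihood ratio. No network coding theorem or cut-set theorem is assumed. The only coding result we quote is Shannon's point-to-point theorem, for the second class. The argument also closes a gap in the original converse for deterministic networks.
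\end{abstract}

\section{Introduction}\label{secIntro}
\IEEEPARstart{A}{} multimessage multicast network (MMN) has several sources, and every destination must recover the messages of all of them. Classically, the symbol that a node sends in a time slot is computed from its message and the symbols it received in earlier slots. Fong and Yeung~\cite{FY} introduced a model in which some nodes may also use the symbol received in the current slot. The rate tuples achievable in their model form the \emph{capacity region} $\mathcal{C}$, and those achievable classically form the \emph{positive-delay region} $\mathcal{C}_+$. The network is \emph{delay-independent} if $\mathcal{C}=\mathcal{C}_+$.

The main result of Fong~\cite[Theorems~3, 5 and~6]{Fong} is that three classes of MMNs are delay-independent, with explicit capacity regions. They are the deterministic MMN dominated by product distributions, the MMN consisting of independent discrete memoryless channels (DMCs), and the wireless erasure network. The following example shows the effect that a proof has to rule out.

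\subsection{A Motivating Example}\label{secExample}
Let node~1 be a source, node~2 a relay and node~3 a destination. The source sends two bits $X_1=(U,V)$, the relay sends one bit $X_2$, and
\[
Y_2=U,\qquad Y_3=\bigl(U,\;V\cdot\mathbf{1}\{X_2=U\}\bigr).
\]
All other alphabets are singletons. For each value of $X_2$, the pair $(Y_2,Y_3)$ has three possible values. The classical cut-set bound is therefore at most $\max H(Y_2,Y_3|X_2)=\log 3$. A zero-delay relay, however, can send $X_2=Y_2$, and then the destination receives two bits in every slot. This is a noiseless instance of the gain from instantaneous relaying found by El~Gamal, Hassanpour and Mammen~\cite{EHM}.

Thus a deterministic MMN with zero-delay nodes can exceed the classical cut-set bound. This contradicts \cite[Lemma~4]{Fong}, on which the converse for the first class is based. (The proof of that lemma applies the bound for a one-channel network to a code whose delay profile need not be feasible for that network.) The theorem for the first class is nevertheless true, and we prove it under its original hypothesis.

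\subsection{Main Contribution}
We give a short, self-contained proof of the three capacity theorems. Fix a cut $T$, and compare the network with a \emph{severed} network in which the nodes outside $T$ hear random symbols in place of the transmissions of $T$. Let $\imath_T$ be the log-likelihood ratio of the two networks in one slot. This quantity governs both directions.
\begin{enumerate}
\item[(i)] \emph{Achievability.} Each node sends a random function of everything it knows. The set of nodes that can tell a false message tuple from the true one only grows, so it has polynomially many possible histories. In a slot where this set is $T$, it fails to grow with probability $2^{-\imath_T}$.
\item[(ii)] \emph{Converse.} In the severed network, a destination outside $T$ can only guess the messages of $T$. Their total rate is therefore at most the average of $\imath_T$, whatever the delays are.
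\end{enumerate}
For each class it then remains to compute $\imath_T$ and, for DMCs, to put a channel code on each edge.

In~\cite{Fong}, achievability is derived from noisy network coding~\cite{NNC,YA} and network equivalence~\cite{KEM}, and the converses from the cut-set theorem of~\cite{FY}, followed by a separate reduction for each class. A later treatment of independent DMCs under a finer delay model~\cite{FongEdge} relies on the same achievability theorems. We use none of these results. Our two lemmas need no typical sequences, compression indices, layered networks or Markov chain calculations.

Several ingredients come from earlier work. Random relay maps, and the cut formed by the nodes that distinguish two messages, are due to Ahlswede, Cai, Li and Yeung~\cite{ACLY}. They were developed for erasure networks in~\cite{Dana}, for deterministic networks in~\cite{RK,ADT}, and for deterministic networks with state in~\cite{LKC}. That a cut can grow only a bounded number of times is familiar from time-expanded networks~\cite{ACLY,ADT}, and Haeupler~\cite{Haeupler} analyzes linear network coding through a similar growing set. We run this argument one symbol at a time and finish it with Gallager's form of the union bound~\cite{Gallager}. The resulting rates are a special case of \cite[Corollary~1]{NNC}. Our converse is a change of measure as in~\cite{PPV}. Its closest predecessor is the simulating distribution of Fong and Tan~\cite{FT}, who treat positive delays. Describing a network by a function of its inputs and a noise variable is standard; see Kramer~\cite{Kramer}.

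\subsection{Paper Outline}
Sections~\ref{secNotation} and~\ref{secModel} fix the notation and the model. Section~\ref{secBounds} proves the two lemmas, Section~\ref{secClasses} applies them to the three classes, and Section~\ref{secConclusion} concludes.

\section{Notation}\label{secNotation}
All alphabets are finite and logarithms have base~2. The set of nodes is $\mathcal{I}\triangleq\{1,\ldots,N\}$. A boldface letter is a tuple indexed by $\mathcal{I}$, and $x_T$ is the part of $\bx$ indexed by $T\subseteq\mathcal{I}$. In slot $k$, node $i$ sends $X_{i,k}$ and receives $Y_{i,k}$, and the corresponding tuples are $\bX_k$ and $\bY_k$. A superscript $k$ collects the first $k$ slots. A \emph{product distribution} is an input distribution of the form $s(\bx)=\prod_i s_i(x_i)$. We write $R(T)\triangleq\sum_{i\in T}R_i$.

\section{Multimessage Multicast Network with Zero-Delay Nodes}\label{secModel}
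The first three definitions restate the model of~\cite{FY,Fong}. Let $\mathcal{V},\mathcal{D}\subseteq\mathcal{I}$ be the sources and the destinations. A \emph{cut} is a set $T\subseteq\mathcal{I}$ with $T^c\cap\mathcal{D}\neq\emptyset$. A \emph{rate tuple} $\bR$ is nonnegative and vanishes outside $\mathcal{V}$.

\begin{Definition}\label{defNetwork}
A network has alphabets $\mathcal{X}_i$ and $\mathcal{Y}_i$ for $i\in\mathcal{I}$, two ordered partitions $(\mathcal{S}_1,\ldots,\mathcal{S}_\alpha)$ and $(\mathcal{G}_1,\ldots,\mathcal{G}_\alpha)$ of $\mathcal{I}$, and channels $q^{(1)},\ldots,q^{(\alpha)}$. Let $\mathcal{S}^h$ and $\mathcal{G}^h$ be the unions of the first $h$ parts. The symbols of a slot are produced in the order
\begin{equation}
X_{\mathcal{S}_1},Y_{\mathcal{G}_1},\ldots,X_{\mathcal{S}_\alpha},Y_{\mathcal{G}_\alpha}. \label{order}
\end{equation}
Given the messages and all earlier symbols, $Y_{\mathcal{G}_h}$ has distribution $q^{(h)}(\cdot\,|X_{\mathcal{S}^h},Y_{\mathcal{G}^{h-1}})$, where the arguments belong to the current slot. We put $q(\by|\bx)\triangleq\prod_{h}q^{(h)}(y_{\mathcal{G}_h}|x_{\mathcal{S}^h},y_{\mathcal{G}^{h-1}})$.
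\end{Definition}

\begin{Definition}
A delay profile $(b_1,\ldots,b_N)\in\{0,1\}^N$ is \emph{feasible} if $Y_i$ precedes $X_i$ in \eqref{order} whenever $b_i=0$. It is \emph{positive} if every $b_i$ equals~$1$. A \emph{code} of length $n$ has a feasible delay profile, independent uniform messages $W_i\in\{1,\ldots,M_i\}$ with $M_i=1$ for $i\notin\mathcal{V}$, and encoders $X_{i,k}=f_{i,k}(W_i,Y_i^{k-b_i})$. Each $d\in\mathcal{D}$ estimates $\bW$ from $(W_d,Y_d^n)$, and $P_{\rm err}$ is the probability that some estimate is wrong.
\end{Definition}

\begin{Definition}
A rate tuple $\bR$ lies in $\mathcal{C}$ if some sequence of codes with a common delay profile has $P_{\rm err}\to0$ and $\lim_{n\to\infty}\frac1n\log M_i\ge R_i$ for all $i$. It lies in $\mathcal{C}_+$ if the profile can be taken positive.
\end{Definition}

Clearly $\mathcal{C}_+\subseteq\mathcal{C}$, and $\mathcal{C}_+$ is closed by the usual diagonal argument. It is convenient to make the noise in the network explicit.

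\begin{Definition}
Let $Z$ be a random variable and let $\phi(\bx,z)$ be an output tuple for each $\bx$ and $z$. The pair $(\phi,Z)$ is \emph{causal} if, for each $h$ and each $j\in\mathcal{G}_h$, the component $\phi_j(\bx,z)$ depends on $\bx$ only through $x_{\mathcal{S}^h}$. Its \emph{law} is $r(\by|\bx)\triangleq\Pr\{\phi(\bx,Z)=\by\}$. A causal pair with law $q$ is a \emph{representation} of the network.
\end{Definition}

Any code can be run on a causal pair. Take independent copies $Z_1,\ldots,Z_n$ of $Z$, independent of $\bW$, and evaluate the encoders and the equations $\bY_k=\phi(\bX_k,Z_k)$ in the order \eqref{order}.

\begin{Proposition}\label{propProduct}
When a code is run on a causal pair with law $r$,
\begin{equation}
\Pr\{\bY^n=\by^n\mid\bW=\bw\}=\prod_{k=1}^n r(\by_k|\bx_k),
\quad\text{where } x_{i,k}\triangleq f_{i,k}(w_i,y_i^{k-b_i}). \label{product}
\end{equation}
\end{Proposition}
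\begin{IEEEproof}
Given $\bw$ and $Z^n$, the equations of the run express each symbol through earlier ones, so they have exactly one solution. Hence $\bY^n=\by^n$ if and only if $\phi(\bx_k,Z_k)=\by_k$ for all $k$. These $n$ events are independent.
\end{IEEEproof}

The chain rule applied to Definition~\ref{defNetwork} gives \eqref{product} with $r=q$. We may therefore analyze every code on a representation. Each of the three classes has an obvious one.

\section{Inner and Outer Bounds for the Capacity Region}\label{secBounds}
Fix a representation $(\phi,Z)$ and a product distribution $s$, and let $\tilde\bX\sim s$ be independent of $Z$. For a cut $T$, the \emph{severed network} is the causal pair with noise $(Z,\tilde\bX)$ and outputs
\[
Y_T=\phi_T(\bx,Z),\qquad Y_{T^c}=\phi_{T^c}(\tilde X_T,x_{T^c},Z).
\]
Let $q_T$ be its law, and define
\[
\imath_T(\bx,\by)\triangleq\log\frac{q(\by|\bx)}{q_T(\by|\bx)}.
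\]
This is finite whenever $s(\bx)q(\by|\bx)>0$, because $q_T(\by|\bx)\ge s(\bx)q(\by|\bx)$.

We call the noise \emph{visible} if $Z$ is constant or is a component of the output of every destination. In that case $Y_{T^c}$ reveals $Z$ in both networks. So for $\by=\phi(\bx,z)$ the factor $\Pr\{Z=z\}$ cancels from the ratio, leaving
\begin{equation}
2^{-\imath_T(\bx,\by)}=\Pr\bigl\{\phi_{T^c}(\tilde X_T,x_{T^c},z)=y_{T^c}\bigr\}. \label{collision}
\end{equation}

\begin{Lemma}[Inner bound]\label{lemInner}
Suppose the noise is visible. Let $(\bX,\bY)$ have distribution $s(\bx)q(\by|\bx)$, and let $\bR$ be a rate tuple.
\begin{enumerate}
\item[(i)] Suppose $\rho\in(0,1]$ and $\beta\ge0$ satisfy $\E\bigl[2^{\rho(R(T)-\imath_T(\bX,\bY))}\bigr]\le\beta$ for all cuts $T$ with $R(T)>0$. Then for each $n>N$ there is a positive-delay code of length $n$ with
\[
M_i=\bigl\lfloor2^{(n-N)R_i}\bigr\rfloor\quad\text{and}\quad P_{\rm err}\le(n+2)^N\beta^{\,n-N}.
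\]
\item[(ii)] If $R(T)\le\E[\imath_T(\bX,\bY)]$ for all cuts $T$, then $\bR\in\mathcal{C}_+$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Call $(w_i,y_i^k)$ the \emph{view} of node $i$ after slot $k$. Draw all the values $f_{i,k}(w_i,y_i^{k-1})$ independently, those of node $i$ from $s_i$. A destination knows $Z^n$, so it can simulate the whole network on any message tuple. It outputs the first tuple whose simulation reproduces its own final view. The true tuple always passes this test.

Fix the true tuple $\bw$, and let $\bX^n,\bY^n$ be its run. For $\bw'\neq\bw$, run the network on $\bw'$ with the same encoders and the same noise. Let $T_k$ be the set of nodes whose views after slot $k$ differ in the two runs. A view contains the earlier views, so
\[
T_0\subseteq T_1\subseteq\cdots\subseteq T_n,\qquad T_0=\{i:w_i'\neq w_i\}.
\]
Here $R(T_0)>0$, because some $i\in T_0$ has $M_i\ge2$. If a destination outputs $\bw'$, then it lies outside $T_n$, so every $T_k$ is a cut.

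Fix a chain of cuts $t_0\subseteq\cdots\subseteq t_n$ with $R(t_0)>0$. Let $\mathcal{A}$ be the event that some $\bw'$ has $T_k=t_k$ for all $k$. A chain is specified by saying when, if ever, each node enters it, so there are at most $(n+2)^N$ chains. It suffices to prove $\Pr\{\mathcal{A}\}\le\beta^{n-N}$, for then the bound in (i) holds on average over the encoders, and hence for some choice of them. The chain grows at most $N$ times, so we can fix a set $K$ of $n-N$ slots $k$ with $t_k=t_{k-1}$.

Consider one $\bw'$. In slot $k$, a node outside $T_{k-1}$ sends the same symbol in both runs. A node $i\in T_{k-1}$ evaluates $f_{i,k}$ at two different arguments, so it sends two independent symbols. The input in the run of $\bw'$ can thus be written as $(\tilde X_{T_{k-1},k},X_{T_{k-1}^c,k})$, where we fill the unused coordinates of $\tilde\bX_k$ with fresh draws from the $s_i$. The encoders and noise of slot $k$ are independent of the earlier slots. Hence the triples $(\bX_k,\tilde\bX_k,Z_k)$ are i.i.d., with independent components distributed as $\bX$, $\tilde\bX$ and $Z$. If $\bw'$ follows the fixed chain, then
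\[
\phi_{t_k^c}(\tilde X_{t_k,k},X_{t_k^c,k},Z_k)=Y_{t_k^c,k}\qquad\text{for all }k\in K.
\]
Given $(\bX^n,Z^n)$, these events are independent and their probabilities are given by \eqref{collision}. Therefore
\begin{align*}
\Pr\{\mathcal{A}\mid\bX^n,Z^n\}
&\stackrel{\text{(a)}}{\le}2^{(n-N)R(t_0)}\prod_{k\in K}2^{-\imath_{t_k}(\bX_k,\bY_k)}\\
&\stackrel{\text{(b)}}{\le}\prod_{k\in K}2^{R(t_k)-\imath_{t_k}(\bX_k,\bY_k)},
\end{align*}
where
\begin{enumerate}
\item[(a)] is the union bound over the at most $\prod_{i\in t_0}M_i$ tuples $\bw'$ with $T_0=t_0$;
\item[(b)] uses $t_0\subseteq t_k$ and $|K|=n-N$.
\end{enumerate}
A probability is at most its $\rho$th power, so we may raise the last product to the power $\rho$. Its factors are independent, and taking expectations gives $\Pr\{\mathcal{A}\}\le\beta^{n-N}$. This proves (i).

For (ii), fix $\theta\in(0,1)$. For each cut with $R(T)>0$, the function $\rho\mapsto\E[2^{\rho(\theta R(T)-\imath_T(\bX,\bY))}]$ has value $1$ and negative derivative at $\rho=0$. So (i) applies to $\theta\bR$ with a small $\rho$ and some $\beta<1$, and $\theta\bR\in\mathcal{C}_+$. Now let $\theta\to1$.
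\end{IEEEproof}

\medskip
The next lemma does not need visible noise, and $s$ may depend on the code.

\begin{Lemma}[Outer bound]\label{lemOuter}
Let $\bX^n,\bY^n$ be produced by a code with any feasible delay profile, and suppose $s(\bX_k)>0$ almost surely for all $k$. Then for every cut $T$,
\[
(1-P_{\rm err})\sum_{i\in T}\log M_i\le1+\sum_{k=1}^n\E[\imath_T(\bX_k,\bY_k)].
\]
\end{Lemma}
\begin{IEEEproof}
Let $P$ and $Q$ be the distributions of $(\bW,\bY^n)$ when the code is run on the true and on the severed network. By Proposition~\ref{propProduct}, their relative entropy is $D(P\|Q)=\sum_k\E[\imath_T(\bX_k,\bY_k)]$.

In the severed network, each symbol sent or received in $T^c$ is computed from $W_{T^c}$, the noise and earlier symbols of $T^c$. So $(W_{T^c},Y_{T^c}^n)$ is independent of $W_T$. Since $T^c$ contains a destination, the event $\mathcal{B}$ that all estimates are correct has $Q(\mathcal{B})\le1/\prod_{i\in T}M_i$, whereas $P(\mathcal{B})=1-P_{\rm err}$. Finally, the log-sum inequality on $\mathcal{B}$ and on its complement gives $D(P\|Q)\ge P(\mathcal{B})\log\frac1{Q(\mathcal{B})}-1$, because a binary entropy is at most~$1$.
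\end{IEEEproof}

\section{Classes of Delay-Independent MMNs}\label{secClasses}
For each class we show that the stated region is contained in $\mathcal{C}_+$ and contains $\mathcal{C}$.

\subsection{Deterministic MMN Dominated by Product Distributions}
\subsubsection{Problem Formulation and Main Result}
A network is \emph{deterministic} if every $q^{(h)}$ takes only the values $0$ and $1$. Successive substitution then gives a representation $\bY=\phi(\bX)$ with constant noise. We write $H_p$ for entropy when $\bX\sim p$ and $\bY=\phi(\bX)$.

\begin{Definition}[{\cite[Definition~12]{Fong}}]\label{defDominated}
A deterministic MMN is \emph{dominated by product distributions} if
\[
H_p(Y_{T^c}|X_{T^c})\le H_s(Y_{T^c}|X_{T^c})
\]
for all $T\subseteq\mathcal{I}$ and all input distributions $p$, where $s$ is the product of the marginals of $p$.
\end{Definition}

A deterministic network has \emph{no interference}~\cite{RK} if $Y_j=(\psi_{i,j}(X_i):i\in\mathcal{I})$ for some functions $\psi_{i,j}$. It is \emph{linear}~\cite{ADT} if the alphabets are vector spaces over a finite field and $\phi$ is linear.

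\begin{Theorem}[{\cite[Theorem~3]{Fong}}]
For a deterministic MMN dominated by product distributions,
\[
\mathcal{C}=\mathcal{C}_+=\bigcup_{s\text{ product}}\bigl\{\bR:\ R(T)\le H_s(Y_{T^c}|X_{T^c})\text{ for all cuts }T\bigr\}.
\]
The same holds for networks with no interference and for linear networks.
\end{Theorem}

\begin{Remark}
A network with no interference is dominated. Indeed, $H_p(Y_{T^c}|X_{T^c})\le\sum_{i\in T}H_p\bigl((\psi_{i,j}(X_i))_{j\in T^c}\bigr)$, the right side depends only on the marginals, and equality holds for independent inputs. A linear network need not satisfy Definition~\ref{defDominated}, so we cover it separately. For instance, let $Y_3=X_1+X_2$ modulo~2 with $X_3$ constant, and give $(X_1,X_2)=(0,0),(0,1),(1,0)$ the probabilities $\frac12,\frac14,\frac14$. Then $\Pr\{Y_3=1\}$ is $\frac12$ under $p$ and $\frac38$ under $s$.
\end{Remark}

\subsubsection{Achievability}
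Let $s$ be a product distribution, and abbreviate $\imath_T(\bx,\phi(\bx))$ to $\imath_T(\bx)$. Sums over $\bx$ below run over the support of $s$. On that support, \eqref{collision} reads
\begin{equation}
\imath_T(\bx)=-\log{\Pr}_s\{Y_{T^c}=\phi_{T^c}(\bx)\mid X_{T^c}=x_{T^c}\}. \label{detDensity}
\end{equation}
Hence $\sum_{\bx}s(\bx)\imath_T(\bx)=H_s(Y_{T^c}|X_{T^c})$, and Lemma~\ref{lemInner}(ii) applies.

\subsubsection{Converse}
Given a code, let $p$ be the average of the distributions of $\bX_1,\ldots,\bX_n$. We claim that there is a product distribution $s$, with support containing that of $p$, such that for all cuts $T$,
\begin{equation}
\sum_{\bx}p(\bx)\imath_T(\bx)=\sum_{\bx}s(\bx)\imath_T(\bx). \label{sameMean}
\end{equation}

For a linear network, take $s$ uniform. Then $\phi_{T^c}(\tilde X_T,x_{T^c})$ is uniform on a coset of a subspace that does not depend on $\bx$. By \eqref{collision}, $\imath_T$ is constant, and \eqref{sameMean} holds.

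For a dominated network, take $s$ to be the product of the marginals of $p$. Its support contains that of $p$. So $p_\lambda\triangleq s+\lambda(p-s)$ is a distribution for all small $\lambda$ of either sign, with the same support and the same marginals as $s$. By Definition~\ref{defDominated}, the smooth function
\[
\lambda\mapsto H_{p_\lambda}(X_{T^c},Y_{T^c})-H_{p_\lambda}(X_{T^c})
\]
has a maximum at $\lambda=0$. Differentiating the two entropies there and using $\sum_{\bx}(p(\bx)-s(\bx))=0$, we obtain
\[
0=-\sum_{\bx}\bigl(p(\bx)-s(\bx)\bigr)\log\frac{{\Pr}_s\{X_{T^c}=x_{T^c},\,Y_{T^c}=\phi_{T^c}(\bx)\}}{{\Pr}_s\{X_{T^c}=x_{T^c}\}}.
\]
By \eqref{detDensity}, this is \eqref{sameMean}.

In both cases, Lemma~\ref{lemOuter} and \eqref{sameMean} give
\[
(1-P_{\rm err})\sum_{i\in T}\log M_i\le1+nH_s(Y_{T^c}|X_{T^c})
\]
with the same $s$ for all cuts. Given a sequence of codes achieving $\bR$, divide by $n$ and pass to a subsequence along which $s$ converges. The limit is a product distribution and entropy is continuous, so $\bR$ lies in the stated region. \hfill$\blacksquare$

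\subsection{MMN Consisting of Independent DMCs}
\subsubsection{Problem Formulation and Main Result}
Let $\Omega\triangleq\bigcup_h\mathcal{S}^h\times\mathcal{G}_h$. Each pair of nodes $e=(i,j)$ carries a DMC $q_e$ of capacity $C_e$, whose input $X_e$ is chosen by node $i$ and whose output $Y_e$ goes to node $j$. For $e\notin\Omega$ both alphabets are singletons. Thus $X_i=(X_{(i,j)})_{j\in\mathcal{I}}$, $Y_j=(Y_{(i,j)})_{i\in\mathcal{I}}$ and $q^{(h)}=\prod_{e\in\mathcal{S}^h\times\mathcal{G}_h}q_e$. A representation is $Y_e=Z_e(X_e)$, where the $Z_e$ are independent random functions with $Z_e(x)\sim q_e(\cdot|x)$.

\begin{Theorem}[{\cite[Theorem~5]{Fong}}]
For an MMN consisting of independent DMCs,
\[
\mathcal{C}=\mathcal{C}_+=\Bigl\{\bR:\ R(T)\le\sum_{e\in T\times T^c}C_e\text{ for all cuts }T\Bigr\}.
\]
\end{Theorem}

\subsubsection{Achievability}
Let $\bR\neq\mathbf{0}$ lie in the region, let $\gamma$ be its smallest positive entry, and fix $\theta\in(0,1)$ and $n>N$. By the point-to-point channel coding theorem~\cite{Shannon,Gallager}, every $q_e$ has, for each length $L$, a code with $m_e\triangleq\lceil2^{L\theta C_e}\rceil$ codewords and maximal error probability at most $\delta_L$, where $\delta_L\to0$ as $L\to\infty$.

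Consider the deterministic network in which each $e$ delivers one of $m_e$ symbols without error. For uniform $s$, \eqref{collision} gives the constant
\[
\imath_T=\sum_{e\in T\times T^c}\log m_e\ge L\theta R(T).
\]
So Lemma~\ref{lemInner}(i) applies to this network and the rate tuple $L\theta^2\bR$, with $\rho=1$ and $\beta=2^{-L\theta(1-\theta)\gamma}$. Run the resulting code on the original network, replacing each slot by a block of $L$ slots in which every edge uses its channel code. A node uses only symbols decoded in earlier blocks, so the delay profile is positive. The error probability is at most
\[
(n+2)^N\beta^{\,n-N}+nN^2\delta_L,
\]
which tends to $0$ as $L\to\infty$. Lengths not divisible by $n$ are handled by leaving fewer than $n$ slots idle. Hence $\theta^2(1-N/n)\bR\in\mathcal{C}_+$. Letting $n\to\infty$ and $\theta\to1$ gives $\bR\in\mathcal{C}_+$.

\subsubsection{Converse}
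Given a code, let $s_e$ be the average of the distributions of $X_{e,1},\ldots,X_{e,n}$, let $r_e$ be the output distribution of $q_e$ on input $s_e$, and take $s=\prod_es_e$. Severing a cut $T$ replaces the factor $q_e(y_e|x_e)$ of $q$ by $r_e(y_e)$ for each $e\in T\times T^c$, and leaves the other factors unchanged. By Definition~\ref{defNetwork}, $Y_{e,k}$ has conditional distribution $q_e$ given $X_{e,k}$. Therefore
\[
\frac1n\sum_{k=1}^n\E[\imath_T(\bX_k,\bY_k)]
=\sum_{e\in T\times T^c}\sum_{x,y}s_e(x)q_e(y|x)\log\frac{q_e(y|x)}{r_e(y)}
\le\sum_{e\in T\times T^c}C_e,
\]
since each inner sum is a mutual information across $q_e$. Lemma~\ref{lemOuter} completes the proof. \hfill$\blacksquare$

\subsection{Wireless Erasure Network}
\subsubsection{Problem Formulation and Main Result}
Let $Z=(E_{i,j})_{i,j\in\mathcal{I}}$ consist of independent bits with $\Pr\{E_{i,j}=1\}=\varepsilon_{i,j}$, where $\varepsilon_{i,j}=1$ for $(i,j)\notin\Omega$. Each node $i$ broadcasts one symbol $X_i$. From node $i$, node $j$ receives $X_i$ if $E_{i,j}=0$ and an erasure symbol otherwise. The destinations belong to $\mathcal{G}_\alpha$ and also receive $Z$. This description is itself a representation with visible noise.

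\begin{Theorem}[{\cite[Theorem~6]{Fong}}]
For the wireless erasure network,\footnote{The formula in~\cite{Fong} is misprinted, with $e_{i,j}$ for $\varepsilon_{i,j}$ and $|\mathcal{X}_i|$ for $\log|\mathcal{X}_i|$.}
\[
\mathcal{C}=\mathcal{C}_+=\Bigl\{\bR:\ R(T)\le\sum_{i\in T}\Bigl(1-\prod_{j\in T^c}\varepsilon_{i,j}\Bigr)\log|\mathcal{X}_i|\text{ for all cuts }T\Bigr\}.
\]
\end{Theorem}

\subsubsection{Achievability}
Take $s$ uniform. The event in \eqref{collision} occurs exactly when $\tilde X_i=x_i$ for every $i\in T$ that has an unerased edge into $T^c$. Thus
\begin{equation}
\imath_T(\bX,\bY)=\sum_{i\in T}\Bigl(1-\prod_{j\in T^c}E_{i,j}\Bigr)\log|\mathcal{X}_i|. \label{erasureDensity}
\end{equation}
The mean of \eqref{erasureDensity} is the bound in the theorem, so Lemma~\ref{lemInner}(ii) applies.

\subsubsection{Converse}
The right side of \eqref{erasureDensity} depends on the noise alone. It therefore has this same mean in every slot of every code, and Lemma~\ref{lemOuter} completes the proof. \hfill$\blacksquare$

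\section{Concluding Remarks}\label{secConclusion}
The three classes are delay-independent for a common reason. A code enters the right side of Lemma~\ref{lemOuter} only through the average of $\imath_T$. For a suitable $s$, this average is unaffected by the correlations that a code creates within a slot. The quantity $\imath_T$ is constant for linear networks, a function of the noise for erasure networks, and a sum of single-edge terms for independent DMCs. For dominated networks the same insensitivity is the first-order condition \eqref{sameMean}. Section~\ref{secExample} shows that determinism alone is not enough, and it would be interesting to know exactly which deterministic MMNs are delay-independent.

\begin{thebibliography}{99}
\bibitem{FY} S.~L. Fong and R.~W. Yeung, ``Cut-set bounds for networks with zero-delay nodes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1312.1918.
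\bibitem{Fong} S.~L. Fong, ``Classes of delay-independent multimessage multicast networks with zero-delay nodes,'' arXiv:1410.5343. Statement numbers refer to the arXiv text.
\bibitem{EHM} A.~El~Gamal, N.~Hassanpour, and J.~Mammen, ``Relay networks with delays,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
\bibitem{NNC} S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:1002.3188.
\bibitem{YA} M.~H. Yassaee and M.~R. Aref, ``Slepian--Wolf coding over cooperative relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{KEM} R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network equivalence, Part I: Point-to-point channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{FongEdge} S.~L. Fong, ``Cut-set bounds for multimessage multicast networks with independent channels and zero-delay edges,'' arXiv:1506.00490.
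\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, 2000.
\bibitem{Dana} A.~F. Dana, R.~Gowaikar, R.~Palanki, B.~Hassibi, and M.~Effros, ``Capacity of wireless erasure networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{RK} N.~Ratnakar and G.~Kramer, ``The multicast capacity of deterministic relay networks with no interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011; arXiv:0906.5394.
\bibitem{LKC} S.~H. Lim, Y.-H. Kim, and S.-Y. Chung, ``Deterministic relay networks with state information,'' arXiv:0905.3086.
\bibitem{Haeupler} B.~Haeupler, ``Analyzing network coding gossip made easy,'' in \emph{Proc. ACM STOC}, 2011; arXiv:1010.0558.
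\bibitem{Gallager} R.~G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~11, 1965.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{FT} S.~L. Fong and V.~Y.~F. Tan, ``Strong converse theorems for classes of multimessage multicast networks: A R\'enyi divergence approach,'' arXiv:1407.2417.
\bibitem{Kramer} G.~Kramer, ``Information networks with in-block memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1206.5389.
\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.
\end{thebibliography}

\end{document}
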